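\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Fat points on a rational normal curve]{Resolutions of fat points on a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[x_0,\dots,x_n]$, where $k$ is a field of any characteristic, and let $I\subset R$ be the ideal of a set of fat points supported on a rational normal curve in $\pr^n$. We give a closed formula for all graded Betti numbers of $I$, with no restriction on $n$, the number of points, or their multiplicities. In particular, we obtain the graded Betti numbers of any $n+3$ or fewer fat points in linear general position. This extends work of Fatabbi, Lorenzini, Valla, Francisco, and Van Tuyl on at most $n+1$ points, and of Catalisano on points of a conic. We also determine exactly when the ideal of $n+2$ general fat points is componentwise linear. If all the multiplicities equal $a$, this happens if and only if $n$ divides $2a-1$.
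\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $R=k[x_0,\dots,x_n]$ be the coordinate ring of $\pr^n$. Extending the field does not change Betti numbers, so we take $k$ to be algebraically closed; its characteristic is arbitrary. For a point $P$, let $I_P$ denote its ideal. The aim of this paper is to find the graded Betti numbers of the fat point ideal
\[ I=I_{P_1}^{a_1}\cap\cdots\cap I_{P_s}^{a_s},\qquad a_i\in\Z^+, \]
when $P_1,\dots,P_s$ are distinct points of a rational normal curve. Any $n+3$ or fewer points in linear general position lie on such a curve \cite[Theorem 1.18]{Har}.

When $s\le n+1$, a change of coordinates makes $I$ a monomial ideal, and much is known. Fatabbi \cite{Fa}, Valla \cite{Va}, Fatabbi and Lorenzini \cite{FL}, and Francisco \cite{Fra} studied the resolutions of these ideals. Francisco proved that they are {\bf componentwise linear} in the sense of Herzog and Hibi \cite{HH}: for each $d$, the ideal $(I_d)$ generated by the forms of degree $d$ in $I$ has a linear resolution. He used this to express their Betti numbers. Francisco and Van Tuyl \cite{FVT} then placed his theorem in the setting of intersections of Veronese ideals. These methods stop at $n+1$ points. The ideal of $n+2$ general fat points is not monomial, and it need not be componentwise linear \cite[Section 6]{Fra}.

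For more points, the known results are mainly of two kinds. In the plane, Catalisano \cite{Cat} found the resolution of fat points on a smooth conic, and Fitchett, Harbourne, and Holay \cite{FHH} treated up to eight general points. Fatabbi, Harbourne, and Lorenzini \cite{FHL} carried such results to points lying in a plane of $\pr^n$. In higher dimension, the results concern Hilbert functions. See \cite{Ia} for $n+2$ points and \cite{SX,BDP} for $n+3$ points. The Hilbert function of fat points on a rational normal curve was studied by Catalisano, Ellia, and Gimigliano \cite{CEG} and determined by Laface, Postinghel, and Santana S\'anchez \cite{LPS}. To our knowledge, for $n\ge3$ the Betti numbers for arbitrary multiplicities were not known even for $n+2$ general points.

Our main result, Theorem~\ref{t.main}, is the following formula. Define power series in $\Z[[w,t]]$ by
\begin{equation}\label{e.H}
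H_j=1+(w+t)(1+w+\cdots+w^{j-1})\quad(j\ge0),\qquad H_\infty=\frac{1+t}{1-w},
\end{equation}
so that $H_0=1$. Fix $p\ge0$ and $d\ge\max a_i$, and put $b_i=d-a_i$. With $x_+=\max\{x,0\}$, let
\begin{equation}\label{e.sigma}
\sigma(j)=(n+2)j-2d-p-\sum_{i=1}^s(j-b_i)_+ .
\end{equation}
Let $\ell$ be the largest integer in $[0,d]$ with $\sigma(\ell)\ge0$, and set
\begin{equation}\label{e.G}
G_\ell=\frac{H_\ell^{\,n+2}}{H_\infty}\left(\frac{H_\ell}{H_{\ell+1}}\right)^{\sigma(\ell)+1}\prod_{i:\,b_i<\ell}\frac{H_{b_i}}{H_\ell}.
\end{equation}
Writing $[w^at^c]G$ for the coefficient of $w^at^c$ in $G$, let
\begin{equation}\label{e.z}
z_p(d)=\sum_{j=0}^p(-1)^j\,[w^{d+j}t^{p-j}]\,G_\ell .
\end{equation}
Set $z_p(d)=0$ if there is no such $\ell$ or if $d<\max a_i$. Then
\begin{equation}\label{e.betti}
\beta_{p,p+d}(I)=z_p(d)+z_{p+1}(d-1)-\binom{n+1}{p+1}z_0(d-1).
\end{equation}
In particular, the Betti numbers depend neither on the positions of the points on the curve nor on the characteristic. The number $z_p(d)$ is the dimension of a space of Koszul cycles, and $z_0(d)=\dim_kI_d$.

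Section~\ref{s.prelims} collects background, and Section~\ref{s.series} proves a recursion for the numbers \eqref{e.z}. In Section~\ref{s.res} we show that Koszul cycles satisfy the same recursion as an inequality, and a count forces equality. The geometric step is to take leading forms at one of the points, which amounts to projecting the curve from that point. Castravet and Tevelev \cite{CT} used this induction for linear systems, as did the authors of \cite{LPS}. What is new is that it can be carried out on Koszul cycles and solved in closed form. Restricting the cotangent bundle to a rational curve is a familiar way to study syzygies of fat points in the plane \cite{GHI}. The shape of \eqref{e.G} was suggested by the functional models of Feigin and Stoyanovsky \cite{FS} and the generating functions of Di Francesco and Kedem \cite{DK}, although our proofs do not use their results.

In Section~\ref{s.linear} we prove that $(I_d)$ has a linear resolution whenever $nd\ge\sum a_i+n-1$. We close in Section~\ref{s.apps} with applications. The main one, Theorem~\ref{t.cwl}, is a numerical criterion for the ideal of $n+2$ general fat points to be componentwise linear.

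\section{Preliminaries}\label{s.prelims}

Let $W=R_1$, and let $\iota_0,\dots,\iota_n$ be the contractions of $\Lambda W$ by the basis dual to $x_0,\dots,x_n$. The Koszul differential on $\Lambda W\otimes R$ is $\partial=\sum_j\iota_j\otimes x_j$. For a subspace $A\subseteq R_d$, the space of {\bf Koszul cycles} with coefficients in $A$ is
\[ Z_p(A)=\ker\bigl(\partial:\Lambda^pW\otimes A\to\Lambda^{p-1}W\otimes R_{d+1}\bigr). \]
Thus $Z_0(A)=A$, and $Z_p(A)=0$ for $p>n$.

\begin{lemma}\label{l.betti}
For every homogeneous ideal $J\subseteq R$,
\[ \beta_{p,p+d}(J)=\dim Z_p(J_d)+\dim Z_{p+1}(J_{d-1})-\binom{n+1}{p+1}\dim J_{d-1}. \]
\end{lemma}

\begin{proof}
The space $\operatorname{Tor}_p(J,k)_{p+d}$ is the cokernel of $\partial:\Lambda^{p+1}W\otimes J_{d-1}\to Z_p(J_d)$. The kernel of this map is $Z_{p+1}(J_{d-1})$.
\end{proof}

Each $\iota_j$ anticommutes with $\partial$, so it maps $Z_p(A)$ to $Z_{p-1}(A)$. We get a complex $L(A)$ of free $R$-modules with $L(A)_p=R\otimes Z_p(A)$ and differential $\sum_jx_j\otimes\iota_j$. Multiplication gives an augmentation $L(A)_0=R\otimes A\to R$. We use the following standard fact; see \cite[Chapter 7]{E}.

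\begin{proposition}\label{p.strand}
The complex $L(A)$ is the linear strand of the minimal free resolution of the ideal $(A)$. Hence $(A)$ has a linear resolution if and only if $H_p(L(A))=0$ for all $p\ge1$ and $H_0(L(A))\to R$ is injective.
\end{proposition}

For the induction it is convenient to record the numbers $b_i=d-a_i$ in place of the multiplicities.

\begin{notation}\label{n.datum}
A {\bf datum} is a tuple $D=(n,d,p,\bb)$, where $\bb=(b_1,\dots,b_s)$ and all entries are nonnegative integers. Suppose that $n\ge1$ and that $P_1,\dots,P_s$ are distinct points of a rational normal curve $C\subseteq\pr^n$; for $n=1$ we take $C=\pr^1$. Let $A(n,d,\bb)$ be the space of forms of degree $d$ with multiplicity at least $d-b_i$ at $P_i$ for all $i$. For $n=0$, all the points coincide, and $A(0,d,\bb)$ is $R_d$ if all $b_i\ge d$ and is zero otherwise. Put
\[ z(D)=\dim Z_p(A(n,d,\bb)). \]
\end{notation}

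A form has {\bf order at least $m$ along $C$} if it is a section of $\I_C^m(d)$, where $\I_C$ is the ideal sheaf of $C$.

Choose coordinates with $P_1=(1:0:\cdots:0)$. Let $V$ be the span of $x_1,\dots,x_n$, and let $R'=k[x_1,\dots,x_n]$. If $n\ge2$, projection from $P_1$ extends to an isomorphism of $C$ onto a rational normal curve in $\pr^{n-1}$. Let $P_i'$ be the image of $P_i$, so that $P_1'$ is the tangent direction of $C$ at $P_1$. If $n=1$, every $P_i'$ is the point $\pr^0$. For $f\in R_d$ with multiplicity at least $c$ at $P_1$, let $f^{(c)}\in R'_c$ be the coefficient of $x_0^{d-c}$ in $f$.

\begin{lemma}\label{l.leading}
Let $f$ and $c$ be as above.
\begin{enumerate}
\item[(a)] If $i\ge2$ and $f$ has multiplicity at least $d-b$ at $P_i$, then $f^{(c)}$ has multiplicity at least $c-b$ at $P_i'$.
\item[(b)] If $f$ has order at least $m$ along $C$, then $f^{(c)}$ has multiplicity at least $m$ at $P_1'$.
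\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to a scalar, $f^{(c)}$ does not depend on the choice of $x_0$. So we may assume that $P_i=(0:1:0:\cdots:0)$. The hypothesis then says that $\deg_{x_1}f\le b$, and the conclusion says that $\deg_{x_1}f^{(c)}\le b$.

(b) Choose formal coordinates $u,v_1,\dots,v_{n-1}$ at $P_1$ in which $C$ is defined by the $v_j$. Every monomial in the expansion of $f$ has degree at least $m$ in the $v_j$. Hence $f^{(c)}$ lies in the $m$-th power of the ideal generated by the linear parts of the $v_j$, and this is the ideal of $P_1'$.
\end{proof}

\section{A family of power series}\label{s.series}

This section is purely numerical. Fix a datum $D=(n,d,p,\bb)$. For integers $j,\ell\ge0$, define $\sigma(j)$ and $G_\ell$ by \eqref{e.sigma} and \eqref{e.G}. If $r(j)$ is the number of $i$ with $b_i<j$, then
\begin{equation}\label{e.slope}
\sigma(j)-\sigma(j-1)=n+2-r(j),
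\end{equation}
so $\sigma$ is concave. For $G\in\Z[[w,t]]$, put
\[ \langle G\rangle_{d,p}=\sum_{j=0}^p(-1)^j[w^{d+j}t^{p-j}]G=[w^dt^p]\,\frac{w}{w+t}\,G, \]
where $w/(w+t)$ is expanded as $\sum_{j\ge0}(-t/w)^j$. Then $\langle w^at^cG\rangle_{d,p}=\langle G\rangle_{d-a,p-c}$. We write $\chi_\ell(D)=\langle G_\ell\rangle_{d,p}$.

\begin{lemma}\label{l.large}
If $\ell\ge d$, then
\[ \chi_\ell(D)=\Bigl\langle H_\infty^{\,n+1}\prod_{i:\,b_i<d}\frac{H_{b_i}}{H_\infty}\Bigr\rangle_{d,p}. \]
Moreover, $\langle H_\infty^{\,n+1}\rangle_{d,p}=\dim Z_p(R_d)$.
\end{lemma}

\begin{proof}
All $H_j$ are units, and
\begin{equation}\label{e.Hj}
(1-w)H_j=(1+t)-(w+t)w^j .
\end{equation}
So $H_j\equiv H_\infty$ modulo $(w+t)w^d$ for $j\ge d$. The first claim follows because $\langle\ \rangle_{d,p}$ vanishes on multiples of $(w+t)w^d$. Next,
\[ \langle H_\infty^{\,n+1}\rangle_{d,p}=\sum_{j=0}^p(-1)^j\dim(\Lambda^{p-j}W\otimes R_{d+j}), \]
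and this is $\dim Z_p(R_d)$ by the exactness of the Koszul complex.
\end{proof}

\begin{definition}\label{d.level}
An integer $\ell\ge0$ is a {\bf level} of $D$ if $\sigma(\ell)\ge0$ and either $\ell\ge d$ or $\sigma(\ell+1)<0$. Set $F(D)=\chi_\ell(D)$ if $\ell$ is a level of $D$, and $F(D)=0$ if $D$ has no level.
\end{definition}

A level exists exactly when $\sigma(j)\ge0$ for some $j\ge0$. If $\ell<d$ is a level, concavity gives $\sigma(j)<0$ for all $j>\ell$, so it is the only level. Together with Lemma~\ref{l.large}, this shows that $F(D)$ is well defined.

The next lemma says that the formula remains valid one step beyond its range.

\begin{lemma}\label{l.wall}
Suppose that $\sigma(\ell)=-1$, and that either $\ell\ge d$ or $\sigma(\ell+1)<0$. Then $F(D)=\chi_\ell(D)$.
\end{lemma}

\begin{proof}
With $r=r(\ell)$, we have
\[ G_\ell=H_\infty^{-1}H_\ell^{\,n+2-r}\prod_{b_i<\ell}H_{b_i}. \]

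\noindent{\bf Case 1: $\ell\ge1$ and $\sigma(\ell-1)\ge0$.} Then $\ell-1$ is a level, and $\sigma(\ell-1)+1=r-n-2$ by \eqref{e.slope}. Therefore
\[ G_{\ell-1}=H_\infty^{-1}H_{\ell-1}^{\,n+2-r}\left(\frac{H_{\ell-1}}{H_\ell}\right)^{r-n-2}\prod_{b_i<\ell}H_{b_i}=G_\ell, \]
and $F(D)=\chi_{\ell-1}(D)=\chi_\ell(D)$.

\smallskip
\noindent{\bf Case 2: $\ell=0$ or $\sigma(\ell-1)\le-1$.} Then $r\le n+2$, so $G_\ell=H_\infty^{-1}H_{c_1}\cdots H_{c_{n+2}}$, where
\[ \sum_jc_j=(n+2)\ell-\sum_i(\ell-b_i)_+=2d+p-1 . \]
Let $h_c(x,y,t)$ be the coefficient of $u^c$ in $(1+tu)/((1-xu)(1-yu))$. It is homogeneous of degree $c$ and symmetric in $x$ and $y$, and $h_c(1,w,t)=H_c$. Thus $\frac{w}{w+t}G_\ell=\Psi(1,w,t)$, where
\[ \Psi(x,y,t)=\frac{xy(x-y)}{(x+t)(y+t)}\prod_jh_{c_j}(x,y,t). \]
The coefficient of $t^p$ in $\Psi$ is an antisymmetric Laurent polynomial in $x$ and $y$, homogeneous of degree $2d$. Its coefficient of $x^dy^d$ is therefore zero, which means that $\chi_\ell(D)=0$.

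If $D$ has no level, we are done. Otherwise, let $\ell'$ be a level. Since $\sigma<0$ on $[0,\ell]$, we have $\ell'>\ell$, and concavity gives $\sigma(\ell+1)\ge0$. The hypothesis now forces $\ell\ge d$. Hence $F(D)=\chi_{\ell'}(D)=\chi_\ell(D)$ by Lemma~\ref{l.large}.
\end{proof}

\begin{notation}\label{n.three}
Suppose that $n\ge1$ and $b_1\le d$. Let $D^-$ be obtained from $D$ by lowering $b_1$ by one. If $\ell$ is a level of $D$ with $b_1\le\ell$, also put
\begin{align*}
D'&=\bigl(n-1,\ d-b_1,\ p,\ (\ell-b_1,b_2,\dots,b_s)\bigr),\\
D''&=\bigl(n-1,\ d-b_1+1,\ p-1,\ (\ell-b_1+1,b_2,\dots,b_s)\bigr).
\end{align*}
By convention, $z$ and $F$ vanish on $D^-$ if $b_1=0$, and on $D''$ if $b_1=0$ or $p=0$.
\end{notation}

\begin{proposition}\label{p.recursion}
In the setting of Notation~\ref{n.three},
\[ F(D)-F(D^-)=F(D')+F(D''). \]
\end{proposition}

\begin{proof}
Write $b=b_1$, and decorate $\sigma$ and $G_\ell$ in the same way as $D$. From \eqref{e.sigma} we get
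\begin{equation}\label{e.same}
\sigma'(\ell)=\sigma''(\ell)=\sigma(\ell),\qquad \sigma'(\ell+1)=\sigma''(\ell+1)=\sigma(\ell+1)-1,
\end{equation}
where the statements about $\sigma''$ are for $b\ge1$. So $\ell$ is a level of $D'$, and it is a level of $D''$ when $b,p\ge1$. For $b\ge1$ we also have $\sigma^-(\ell)=\sigma(\ell)-1\ge-1$ and $\sigma^-\le\sigma$. Thus $F(D^-)=\chi_\ell(D^-)$, by definition or by Lemma~\ref{l.wall}. Let
\[ E=\frac{H_\ell^{\,n+1}}{H_\infty H_{\ell+1}}\left(\frac{H_\ell}{H_{\ell+1}}\right)^{\sigma(\ell)}\prod_{i\ge2,\ b_i<\ell}\frac{H_{b_i}}{H_\ell}. \]
Then $G_\ell=EH_bH_\ell$ and $G'_\ell=EH_{\ell-b}$. For $b=0$ these are equal, which proves the claim. For $b\ge1$ we also have $G^-_\ell=EH_{b-1}H_{\ell+1}$ and $G''_\ell=EH_{\ell-b+1}$. Now
\[ H_bH_\ell-H_{b-1}H_{\ell+1}=w^bH_{\ell-b}+tw^{b-1}H_{\ell-b+1}, \]
since by \eqref{e.Hj} both sides equal $(1+t)(w+t)(w^{b-1}-w^\ell)/(1-w)$. Multiply this identity by $E$ and apply $\langle\ \rangle_{d,p}$.
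\end{proof}

\section{Resolutions of fat points on a rational normal curve}\label{s.res}

We now compare $z$ with $F$. The first lemma explains the function $\sigma$.

\begin{lemma}\label{l.curve}
Let $n\ge1$, and let $\omega$ be a nonzero element of $Z_p(A(n,d,\bb))$. Let $m$ be the largest integer such that all coefficients of $\omega$ have order at least $m$ along $C$. Then $0\le m\le d$ and $\sigma(d-m)\ge0$. Consequently:
\begin{enumerate}
\item[(a)] if $\sigma(j)<0$ for all $0\le j\le d$, then $z(D)=0$;
\item[(b)] if $\ell$ is a level of $D$, then $m\ge d-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero form of degree $d$ has multiplicity at most $d$ at every point, so $m\le d$. Let $M$ be the kernel of $W\otimes\OO_{\pr^n}\to\OO_{\pr^n}(1)$. Then $\omega$ is a section of the subbundle $\Lambda^pM(d)$ of $\Lambda^pW\otimes\OO_{\pr^n}(d)$. Its leading term along $C$ is a nonzero section $\bar\omega$ of
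\[ \mathcal E=\Sym^m(\I_C/\I_C^2)\otimes\Lambda^pM(d)|_C . \]

Identify $C$ with $\pr^1$ and $W$ with the space of binary forms of degree $n$. The fiber of $M|_C$ at a point consists of the binary forms vanishing there. The fiber of its subbundle $(\I_C/\I_C^2)\otimes\OO_{\pr^n}(1)$ consists of those vanishing there twice. Hence, in every characteristic,
\[ M|_C\cong\OO_{\pr^1}(-1)^{n}\quad\text{and}\quad \I_C/\I_C^2\cong\OO_{\pr^1}(-n-2)^{n-1}. \]
So $\mathcal E$ is a direct sum of line bundles of degree $nd-p-(n+2)m$.

Take formal coordinates $u,v_1,\dots,v_{n-1}$ at $P_i$ with $C=\{v=0\}$. In a series of order at least $d-b_i$, the coefficient of a monomial of degree $m$ in the $v_j$ is divisible by $u^{(d-b_i-m)_+}$. Thus $\bar\omega$ vanishes to at least this order at $P_i$. Since $\bar\omega\ne0$,
\[ 0\le nd-p-(n+2)m-\sum_i(d-m-b_i)_+=\sigma(d-m). \]
This gives (a). Part (b) is vacuous if $\ell\ge d$. If $\ell<d$, it follows because $\sigma(j)<0$ for all $j>\ell$.
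\end{proof}

Suppose now that we are in the setting of Notation~\ref{n.three}. Let $A$, $A^-$, $A'$, and $A''$ be the spaces of forms attached to $D$, $D^-$, $D'$, and $D''$. The last two are formed in $R'$ using the points $P_1',\dots,P_s'$. If $b_1=0$, we take $A^-=0$ and $A''=0$. Write each $\omega\in Z_p(A)$ as
\[ \omega=\alpha+x_0\wedge\gamma,\qquad \alpha\in\Lambda^pV\otimes A,\quad \gamma\in\Lambda^{p-1}V\otimes A. \]
Let $\lambda(\omega)\in\Lambda^pV\otimes R'_{d-b_1}$ be the coefficient of $x_0^{b_1}$ in $\alpha$, and put $Y_p=\lambda(Z_p(A))$.

\begin{lemma}\label{l.restrict}
The coefficients of $\gamma$ lie in $A^-$, and the kernel of $\lambda$ is $Z_p(A^-)$. Furthermore,
\[ Y_p\cap\ker\partial\subseteq Z_p(A')\quad\text{and}\quad \partial Y_p\subseteq Z_{p-1}(A''). \]
In particular, $z(D)-z(D^-)\le z(D')+z(D'')$.
\end{lemma}

\begin{proof}
Forms in $A$ have degree at most $b_1$ in $x_0$, and $A^-$ consists of those of smaller degree in $x_0$. Taking the component of $\partial\omega=0$ in $\Lambda^{p-1}V\otimes R$ gives
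\begin{equation}\label{e.cycle}
\partial\alpha+x_0\gamma=0 .
\end{equation}
Since $\partial\alpha$ has degree at most $b_1$ in $x_0$, the coefficients of $\gamma$ lie in $A^-$. It follows that $\omega\in Z_p(A^-)$ if and only if $\lambda(\omega)=0$.

Put $c=d-b_1$. By Lemma~\ref{l.curve}, the coefficients of $\alpha$ and $\gamma$ have order at least $d-\ell$ along $C$. The coefficients of $\lambda(\omega)$ are the forms $f^{(c)}$, where $f$ runs over the coefficients of $\alpha$. By Lemma~\ref{l.leading}, they have multiplicity at least $c-b_i$ at $P_i'$ for $i\ge2$, and at least $d-\ell=c-(\ell-b_1)$ at $P_1'$. So they lie in $A'$, which proves the first inclusion.

If $b_1=0$, then $\gamma=0$, and $\partial\lambda(\omega)=0$ by \eqref{e.cycle}. If $b_1\ge1$, then \eqref{e.cycle} shows that the coefficients of $-\partial\lambda(\omega)$ are the forms $g^{(c+1)}$, where $g$ runs over the coefficients of $\gamma$. By Lemma~\ref{l.leading}, they have multiplicity at least $c+1-b_i$ at $P_i'$ for $i\ge2$, and at least $d-\ell=(c+1)-(\ell-b_1+1)$ at $P_1'$. So they lie in $A''$. As $\partial^2=0$, the second inclusion follows.
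\end{proof}

\begin{theorem}\label{t.cycles}
For every datum $D$ and every choice of the curve and the points, $z(D)=F(D)$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $n=0$. If $D$ has no level, then $\sigma(d)<0$, so $p>0$ or some $b_i<d$. In either case $z(D)=0$. If $\ell$ is a level, then $\sigma(\ell)\ge0$ forces $\ell\ge d$. It also forces $b_i<d$ for at most one $i$, since two such indices $i,j$ would give $\sigma(\ell)\le b_i+b_j-2d<0$. If there is no such $i$, then $F(D)=z(D)$ by Lemma~\ref{l.large}. If there is one, then $z(D)=0$ and $F(D)=\langle H_{b_i}\rangle_{d,p}$. The latter is zero because
\[ \frac{w}{w+t}H_{b_i}=\sum_{j\ge0}(-t/w)^j+(w+\cdots+w^{b_i}) \]
and $d>b_i\ge0$.

Now let $n\ge1$, and put $\delta=F-z$.

\medskip
\noindent{\bf Claim:} If $0\le b_1\le d$, then $\delta(D^-)\le\delta(D)$.
\medskip

If $D$ has no level, then neither does $D^-$, and both sides are zero by Lemma~\ref{l.curve}(a). So let $\ell$ be a level of $D$.

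Suppose that $b_1>\ell$. Then $\ell<d$, the integer $\ell$ is also a level of $D^-$, and $G^-_\ell=G_\ell$. Thus $F(D^-)=F(D)$. By Lemma~\ref{l.curve}(b), the coefficients of any cycle counted by $z(D)$ have multiplicity at least $d-\ell\ge d-b_1+1$ at $P_1$. Thus $z(D^-)=z(D)$ as well.

Suppose that $b_1\le\ell$. Lemma~\ref{l.restrict}, the induction hypothesis, and Proposition~\ref{p.recursion} give
\[ z(D)-z(D^-)\le z(D')+z(D'')=F(D')+F(D'')=F(D)-F(D^-). \]
This proves the claim. By symmetry, it holds with any $b_i$ in place of $b_1$.

Next, $\delta(D)=0$ if $b_i\ge d$ for all $i$. Indeed, if $D$ has no level, this follows from Lemma~\ref{l.curve}(a). Otherwise every level is at least $d$, because $\sigma$ is increasing on $[0,d]$, and Lemma~\ref{l.large} applies.

Finally, suppose that some $b_i<d$. Lower $b_i$ one step at a time to $-1$, where $\delta=0$ by convention. The claim shows that $\delta(D)\ge0$. Now start again from $D$, and raise every entry of $\bb$ that is less than $d$ one step at a time to $d$. We again reach a datum with $\delta=0$, so the claim shows that $\delta(D)\le0$.
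\end{proof}

\begin{theorem}\label{t.main}
Let $P_1,\dots,P_s$ be distinct points of a rational normal curve in $\pr^n$, and let $I=I_{P_1}^{a_1}\cap\cdots\cap I_{P_s}^{a_s}$. Then, for all $p$ and $d$, the number $z_p(d)$ defined in \eqref{e.z} equals $\dim Z_p(I_d)$, and
\[ \beta_{p,p+d}(I)=z_p(d)+z_{p+1}(d-1)-\binom{n+1}{p+1}z_0(d-1). \]
\end{theorem}

\begin{proof}
If $d<\max a_i$, then $I_d=0$. Otherwise $I_d=A(n,d,\bb)$ with $b_i=d-a_i$. If $\sigma<0$ on $[0,d]$, then $Z_p(I_d)=0$ by Lemma~\ref{l.curve}(a). If not, the largest $\ell\in[0,d]$ with $\sigma(\ell)\ge0$ is a level, and Theorem~\ref{t.cycles} gives $\dim Z_p(I_d)=z_p(d)$. Lemma~\ref{l.betti} completes the proof.
\end{proof}

\begin{example}\label{e.two}
Take two points of multiplicities $5$ and $4$ in $\pr^5$, and let $d=5$. For $0\le p\le4$ we have $\ell=5$, and Lemma~\ref{l.large} gives
\[ z_p(5)=\bigl\langle(1+t)^4(1+w+t)/(1-w)^4\bigr\rangle_{5,p}. \]
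Hence $\beta_{p,p+5}(I)=91,280,330,175,35$ for $p=0,\dots,4$. This agrees with the table in \cite[Section 2]{Fra}.
\end{example}

\begin{example}\label{e.seven}
Take seven double points in linear general position in $\pr^4$, with $d=3$ and $p=0$. Here $\sigma(1)=0$ and $\sigma(2)=-1$, so $\ell=1$ and
\[ \dim I_3=[w^3]\,\frac{(1-w)(1+w)^7}{1+w+w^2}=1. \]
A count of conditions predicts zero. The formula detects the secant variety of the rational normal quartic, which is a cubic singular at all seven points.
\end{example}

\section{Components with linear resolutions}\label{s.linear}

By Theorem~\ref{t.cycles} and Proposition~\ref{p.recursion}, the inequality in Lemma~\ref{l.restrict} is an equality. So both inclusions there are equalities, and we have an exact sequence
\begin{equation}\label{e.exact}
0\longrightarrow Z_p(A')\longrightarrow Y_p\stackrel{\partial}{\longrightarrow}Z_{p-1}(A'')\longrightarrow0 .
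\end{equation}
When one level serves for every $p$, these sequences fit together into a sequence of linear strands. Let $\sigma_0$ denote the function \eqref{e.sigma} with $p=0$.

\begin{theorem}\label{t.linear}
If $\sigma_0(\ell)\ge n-1$ for some $\ell\ge d$, then the ideal generated by $A(n,d,\bb)$ has a linear resolution.
\end{theorem}

\begin{proof}
We use induction on $n$ and then on $\sum_i(d-b_i)_+$. If $n=0$, the ideal is principal. If the sum is zero, it is $(x_0,\dots,x_n)^d$. In all other cases, we may renumber the points so that the given space is $A^-$, where $A=A(n,d,\bb)$ for a new vector $\bb$ with $1\le b_1\le d$. For this new vector $\sigma_0(\ell)\ge n$, so $(A)$ has a linear resolution by induction.

The integer $\ell$ is a level of $(n,d,p,\bb)$ for every $p\le n$. Hence \eqref{e.exact} holds for all these $p$, with the same spaces $A'$ and $A''$. For $p>n$, its three terms are zero. By \eqref{e.same}, the values of $\sigma_0(\ell)$ for $A'$ and $A''$ are at least $n$ and $n-1$, respectively. So the ideals $(A')$ and $(A'')$ of $R'$ have linear resolutions by induction.

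The map $\lambda$ identifies the terms of $L(A)/L(A^-)$ with the modules $R\otimes Y_p$. By Lemma~\ref{l.restrict}, $\iota_0\omega=\gamma$ lies in $Z_{p-1}(A^-)$. For $j\ge1$ we have $\lambda(\iota_j\omega)=\iota_j\lambda(\omega)$. Therefore
\[ L(A)/L(A^-)\cong R\otimes_{R'}Q, \]
where $Q_p=R'\otimes Y_p$ and the differential of $Q$ is $\sum_{j\ge1}x_j\otimes\iota_j$. By \eqref{e.exact}, there is an exact sequence of complexes of $R'$-modules
\[ 0\longrightarrow L(A')\longrightarrow Q\longrightarrow L(A'')[-1]\longrightarrow0, \]
in which the last complex has $L(A'')_{p-1}$ in position $p$. Proposition~\ref{p.strand} shows that $H_p(Q)=0$ for $p\ge2$, and that $H_1(Q)$ is the kernel of the connecting map $(A'')\to(A')$.

To compute this map, lift $f\in A''$ to $\sum x_j\otimes g_j\in Y_1$, so that $f=\sum x_jg_j$. The image of this element in $Q_0=R'\otimes A'$ is $\sum x_j\otimes g_j$, and the augmentation sends it to $f$. Thus the connecting map is an inclusion of ideals, and $H_1(Q)=0$.

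Since $R$ is flat over $R'$, the complex $L(A)/L(A^-)$ has no homology in positive degrees. So $H_p(L(A^-))\to H_p(L(A))$ is injective for every $p\ge0$. By Proposition~\ref{p.strand}, $(A^-)$ has a linear resolution.
\end{proof}

\begin{corollary}\label{c.linear}
Let $I$ be as in Theorem~\ref{t.main}. Then $(I_d)$ has a linear resolution whenever $nd\ge a_1+\cdots+a_s+n-1$. If $s\le n+1$, then $(I_d)$ has a linear resolution for every $d$.
\end{corollary}

\begin{proof}
We may assume that $d\ge\max a_i$. For the first statement, note that $\sigma_0(d)=nd-\sum a_i$. For the second, $\sigma_0$ is unbounded above by \eqref{e.slope}.
\end{proof}

The second statement is Francisco's theorem \cite{Fra}. The first is not a consequence of regularity bounds, since it often applies in degrees where lines joining the points lie in the base locus of $I_d$.

\section{Applications: $n+3$ points, $n+2$ points, and symbolic powers}\label{s.apps}

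\subsection{At most $n+3$ general fat points}
Since such a set lies on a rational normal curve, Theorem~\ref{t.main} has the following consequence.

\begin{corollary}\label{c.general}
The graded Betti numbers of any $s\le n+3$ fat points in linear general position in $\pr^n$ are given by \eqref{e.betti}. They depend only on $n$ and the multiplicities.
\end{corollary}

\begin{example}\label{e.six}
Let $I$ be the ideal of six double points in linear general position in $\pr^3$. Then $z_p(d)=0$ for $d\le3$. For $d=4$, the levels for $p=0,1,2$ are $4,3,2$, and there is no level for $p=3$. The values of $z_0,\dots,z_3$ are $11,12,1,0$ for $d=4$, and $32,68,48,11$ for $d=5$. The minimal free resolution is
\[ 0\to R(-6)\oplus R(-7)^4\to R(-5)^{12}\oplus R(-6)^3\to R(-4)^{11}\to I\to0 . \]
The summand $R(-6)$ occurs in two consecutive modules, so the Hilbert function does not reveal this resolution.
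\end{example}

\subsection{Componentwise linearity of $n+2$ general fat points}
We can now settle the first case left open by \cite{Fra,FVT}.

\begin{theorem}\label{t.cwl}
Let $I$ be the ideal of $n+2$ fat points in linear general position in $\pr^n$, with multiplicities $a_1,\dots,a_{n+2}\ge1$. Put
\[ d=\Bigl\lceil\frac1n\sum_ia_i\Bigr\rceil,\qquad e=nd-\sum_ia_i,\qquad T=\{i: a_i<d\}. \]
Then $I$ is componentwise linear if and only if $\max a_i>d$ or $|T|\le e+3$. In all cases, $(I_j)$ has a linear resolution for every $j\ne d$.
\end{theorem}

\begin{proof}
Since $s=n+2$, the function $\sigma$ is nondecreasing by \eqref{e.slope}. So Lemma~\ref{l.curve}(a) gives
\begin{equation}\label{e.short}
Z_p(I_j)=0\quad\text{if}\quad p>nj-\sum_ia_i .
\end{equation}
In particular, $I_j=0$ for $j<d$. For $j>d$, the ideal $(I_j)$ has a linear resolution by Corollary~\ref{c.linear}. It remains to consider $(I_d)$, which is zero if $\max a_i>d$. We therefore assume that all $b_i=d-a_i$ are nonnegative. Then $\sum b_i=2d+e$ and $b_i\le d-1$, so $|T|\ge3$ and $d\ge2$.

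We may identify $R$ with the subring of $k[y_1,\dots,y_{n+2}]$ generated by the differences $y_i-y_j$, in such a way that $P_i$ is the point at which all $y_j$ with $j\ne i$ are equal. Then
\[ I_d=\{f\in R_d:\deg_{y_i}f\le b_i\text{ for all }i\}. \]
For a set $S$ of indices, let $R_S$ be generated by the $y_i-y_j$ with $i,j\in S$. The space $I_d$ lies in $R_T$. It is the degree $d$ part of the ideal of $|T|$ general fat points in $\pr^{|T|-2}$, and
\[ (|T|-2)d-\sum_{i\in T}a_i=e. \]
If $|T|\le e+3$, then Corollary~\ref{c.linear} gives a linear resolution over $R_T$, and hence over $R$.

Suppose now that $|T|\ge e+4$. We claim that there is a set $S\subseteq T$ of size $e+4$ containing every $i$ with $b_i=d-1$. If $d=2$, then $|T|=\sum b_i=e+4$, and we take $S=T$. If $d\ge3$ and there are $q$ such indices, then $q(d-2)+|T|\le2d+e$. So $q\le2$, and the claim follows.

Put $c_i=b_i-1$ for $i\in S$ and $c_i=b_i$ otherwise. Then $0\le c_i\le d-2$ and $\sum c_i=2(d-2)$. List the indices in order, repeating each $i$ exactly $c_i$ times, and pair entries that are $d-2$ places apart. Paired indices are distinct. Multiplying the corresponding differences $y_i-y_j$ gives a nonzero $g\in R_{d-2}$ with $\deg_{y_i}g=c_i$ for all $i$.

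Let $B\subset R_S$ be the space of quadrics of degree at most one in each $y_i$. Then $gB\subseteq I_d$. The space $B$ consists of the quadrics through $e+4$ points in linear general position in $\pr^{e+2}$. Such points are arithmetically Gorenstein with $h$-vector $(1,e+2,1)$; see \cite{DGO}. By self-duality, their ideal is generated by $B$, and its extension to $R$ has minimal free resolution
\[ 0\to R(-e-4)\to L(B)_e\to\cdots\to L(B)_0\to(B)\to0 . \]
Thus the map leaving $L(B)_e$ is not injective; for $e=0$, this map is the augmentation.

Multiplication by $g$ embeds $L(B)$ in $L(I_d)$, and it changes the augmentation by the factor $g$. So the map leaving $L(I_d)_e$ is not injective either. But $L(I_d)_{e+1}=0$ by \eqref{e.short}. By Proposition~\ref{p.strand}, $(I_d)$ does not have a linear resolution.
\end{proof}

\begin{corollary}\label{c.uniform}
Let $J$ be the ideal of $n+2$ points in linear general position in $\pr^n$. The symbolic power $J^{(a)}$ is componentwise linear if and only if $n$ divides $2a-1$.
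\end{corollary}

\begin{proof}
Here $d>a$, so $|T|=n+2$. Also $0\le e\le n-1$ and $e\equiv-2a\pmod n$. The condition $|T|\le e+3$ says that $e=n-1$.
\end{proof}

\begin{remark}
For $s\ge n+3$, Theorem~\ref{t.main} gives all the Betti numbers, but we do not have a criterion like Theorem~\ref{t.cwl}. Corollary~\ref{c.linear} only restricts the degrees in which componentwise linearity can fail.
\end{remark}

\subsection{Symbolic powers of the curve}
The same formula allows the curve itself to carry a multiplicity. Let $n\ge2$, and let $I_C^{(m)}$ be the $m$-th symbolic power of the ideal of $C$. It consists of the forms of order at least $m$ along $C$.

\begin{corollary}\label{c.curve}
Let $I$ be as in Theorem~\ref{t.main}, where we allow $s=0$ and $I=R$. The graded Betti numbers of $I\cap I_C^{(m)}$ are given by \eqref{e.z} and \eqref{e.betti}, with $\ell$ taken to be the largest integer in $[0,d-m]$ such that $\sigma(\ell)\ge0$.
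\end{corollary}

\begin{proof}
Fix $d\ge m$ with $d\ge a_i$ for all $i$; in other degrees the ideal is zero. Adjoin further points of $C$, each with multiplicity $m$. This does not change $\sigma(j)$ or $G_j$ for $j\le d-m$. If we adjoin enough points, then $\sigma(j)<0$ for $d-m<j\le d$ and all $p\ge0$. By Lemma~\ref{l.curve} with $p=0$, the ideal of the enlarged set of fat points agrees with $I\cap I_C^{(m)}$ in degree $d$. Now apply Theorem~\ref{t.main} to compute the Koszul cycles in this degree, and then use Lemma~\ref{l.betti}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} M.~C. Brambilla, O. Dumitrescu, and E. Postinghel, On the effective cone of $\pr^n$ blown-up at $n+3$ points. \emph{Exp. Math.} {\bf 25} (2016).

\bibitem{CT} A.-M. Castravet and J. Tevelev, Hilbert's 14th problem and Cox rings. \emph{Compos. Math.} {\bf 142} (2006).

\bibitem{Cat} M.~V. Catalisano, ``Fat'' points on a conic. \emph{Comm. Algebra} {\bf 19} (1991).

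\bibitem{CEG} M.~V. Catalisano, P. Ellia, and A. Gimigliano, Fat points on rational normal curves. \emph{J. Algebra} {\bf 216} (1999).

\bibitem{DGO} E.~D. Davis, A.~V. Geramita, and F. Orecchia, Gorenstein algebras and the Cayley--Bacharach theorem. \emph{Proc. Amer. Math. Soc.} {\bf 93} (1985).

\bibitem{DK} P. Di Francesco and R. Kedem, Proof of the combinatorial Kirillov--Reshetikhin conjecture. \emph{Int. Math. Res. Not.} (2008).

\bibitem{E} D. Eisenbud, \emph{The Geometry of Syzygies}. Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{Fa} G. Fatabbi, On the resolution of ideals of fat points. \emph{J. Algebra} {\bf 242} (2001).

\bibitem{FHL} G. Fatabbi, B. Harbourne, and A. Lorenzini, Resolutions of ideals of fat points with support in a hyperplane. \emph{Proc. Amer. Math. Soc.} {\bf 134} (2006).

\bibitem{FL} G. Fatabbi and A. Lorenzini, On the graded resolution of ideals of a few general fat points of $\pr^n$. \emph{J. Pure Appl. Algebra} {\bf 198} (2005).

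\bibitem{FS} B.~L. Feigin and A.~V. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells. \emph{Funct. Anal. Appl.} {\bf 28} (1994).

\bibitem{FHH} S. Fitchett, B. Harbourne, and S. Holay, Resolutions of fat point ideals involving eight general points of $\pr^2$. \emph{J. Algebra} {\bf 244} (2001).

\bibitem{Fra} C.~A. Francisco, Resolutions of small sets of fat points. \emph{J. Pure Appl. Algebra} {\bf 203} (2005); arXiv:math/0411020.

\bibitem{FVT} C.~A. Francisco and A. Van Tuyl, Some families of componentwise linear monomial ideals. \emph{Nagoya Math. J.} {\bf 187} (2007); arXiv:math/0508589.

\bibitem{GHI} A. Gimigliano, B. Harbourne, and M. Id\`a, Betti numbers for fat point ideals in the plane: a geometric approach. \emph{Trans. Amer. Math. Soc.} {\bf 361} (2009).

\bibitem{Har} J. Harris, \emph{Algebraic Geometry: A First Course}. Graduate Texts in Mathematics 133, Springer, 1992.

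\bibitem{HH} J. Herzog and T. Hibi, Componentwise linear ideals. \emph{Nagoya Math. J.} {\bf 153} (1999).

\bibitem{Ia} A. Iarrobino, Inverse system of a symbolic power III: thin algebras and fat points. \emph{Compositio Math.} {\bf 108} (1997).

\bibitem{LPS} A. Laface, E. Postinghel, and L.~J. Santana S\'anchez, On linear systems with multiple base points on a rational normal curve. \emph{Linear Algebra Appl.} (2023).

\bibitem{SX} B. Sturmfels and Z. Xu, Sagbi bases of Cox--Nagata rings. \emph{J. Eur. Math. Soc.} {\bf 12} (2010).

\bibitem{Va} G. Valla, Betti numbers of some monomial ideals. \emph{Proc. Amer. Math. Soc.} {\bf 133} (2005).

\end{thebibliography}

\end{document}
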